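\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Covering a connected matroid twice with few circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lemos and Oxley proved that a connected matroid whose largest circuit has $c$ elements and
whose largest cocircuit has $c^*$ elements has at most $cc^*/2$ elements.
We prove the covering version of this inequality, which was conjectured by Oxley and
was known for graphic and cographic matroids:
every connected matroid with at least two elements has a list of at most $c^*$ circuits
that covers each element at least twice.
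The result extends to weighted matroids, and the circuits can be found in polynomial time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A connected matroid with many elements has a large circuit or a large cocircuit.
This Ramsey-type statement was proven by Lov\'asz, Schrijver and Seymour in response to a question of Thomas, see~\cite{LemO01}.
Its optimal quantitative form was found by Wu~\cite{Wu97} for graphs and
by Lemos and Oxley~\cite{LemO01} in general.
Writing $c(M)$ and $c^*(M)$ for the maximum size of a circuit and of a cocircuit of a matroid $M$,
every connected matroid $M$ with at least two elements satisfies
\begin{equation}
|E(M)|\le\tfrac12\,c(M)\,c^*(M).\label{eq:LO}
\end{equation}
Lemos and Oxley~\cite{LemO26} have recently shortened their proof of \eqref{eq:LO} and
shown that the binary affine geometry $AG(3,2)$ is the only $3$-connected matroid attaining equality.

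The form of \eqref{eq:LO} suggests that it should follow by double counting.
Accordingly, Oxley~\cite{Oxl01} conjectured, see also~\cite[Conjecture 1.1]{McG05a}, that
the elements of every connected matroid $M$ with at least two elements can be covered twice by at most $c^*(M)$ circuits.
Here and throughout the paper, the same circuit may be used repeatedly.
To the best of our knowledge, the state of the conjecture was as follows.
\begin{itemize}
\item It holds for cographic matroids by a result of Neumann-Lara, Rivera-Campo and Urrutia~\cite{NeuRU99}.
\item It holds for graphic matroids by a result of McGuinness~\cite{McG05b}.
\item In general, $2c^*(M)-2$ circuits suffice,
      since the elements can be covered once by at most $c^*(M)-1$ circuits through a fixed element
      (see Section~\ref{sec:rooted}).
\end{itemize}
The proof for graphic matroids is based on the existence of a cycle that meets all largest bonds of a $2$-connected graph.
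This property does not extend even to binary matroids:
the complement of every circuit of $AG(3,2)$ is a largest cocircuit.
Our main result is that the conjecture nevertheless holds for all matroids.

\begin{theorem}
\label{thm:main}
Let $M$ be a connected matroid with at least two elements.
There exists a list of at most $c^*(M)$ circuits of $M$ such that
every element of $M$ is contained in at least two members of the list.
\end{theorem}

\noindent The bound is attained by every matroid for which \eqref{eq:LO} is an equality, and
also by the duals of projective geometries (see Section~\ref{sec:concl}).
We do not use \eqref{eq:LO}, and so we also obtain a new proof of this inequality.
Theorem~\ref{thm:main} is a special case of the following weighted and algorithmic statement.

\begin{theorem}
\label{thm:weighted}
Let $M$ be a connected matroid with at least two elements,
let $w$ assign non-negative integer weights to its elements, and
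let $m$ be an integer such that $w(e)\le m/2$ for every element $e$.
Then $M$ has
\begin{itemize}
\item a cocircuit of total weight larger than $m$, or
\item a list of at most $m$ circuits such that every element $e$ is contained in at least $2w(e)$ of its members.
\end{itemize}
If $M$ is given by an independence oracle,
then one of these two objects can be found in time polynomial in $|E(M)|$ and $m$.
\end{theorem}

The paper is organized as follows.
Section~\ref{sec:prelim} fixes notation and lists the standard facts that we use.
Section~\ref{sec:rooted} contains a weighted form of the known bound for covers through a fixed element, and
Section~\ref{sec:aux} contains three lemmas on connectivity and on extending cocircuits of a restriction.
Theorems~\ref{thm:main} and~\ref{thm:weighted} are proven in Section~\ref{sec:main}, and
covers with other multiplicities are discussed in Section~\ref{sec:concl}.

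In the proof we pass to the dual matroid, i.e., we cover by cocircuits and compare their number to the length of a circuit.
Taking each member of a cover through a fixed element twice loses a factor of two.
The loss can be recovered because the two copies need not be identical.
Under a connectivity assumption, a cocircuit of a restriction can be extended to the whole matroid in two ways
so that the two extensions together contain any prescribed cocircuit disjoint from the restriction.
The prescribed cocircuit is then covered at no cost.
We shrink the matroid while keeping a part of it intact, so that this saving remains available, and
we let weighted elements stand for the parts that have been removed.

\section{Preliminaries}
\label{sec:prelim}

All matroids in this paper are finite, and
undefined terms and unreferenced facts can be found in the book by Oxley~\cite{Oxl11}.
We write $[k]$ for the set $\{1,\ldots,k\}$, which is empty if $k=0$, and
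we abbreviate $X\cup\{y\}$ and $X\setminus\{y\}$ to $X+y$ and $X-y$.

\subsection{Cocircuits and connectivity}

The ground set of a matroid $M$ is denoted by $E(M)$ and its rank function by $\rank_M$.
The restriction of $M$ to a set $X$ is denoted by $M|X$, and
the matroids obtained by deleting and by contracting $X$ are denoted by $M\setminus X$ and $M/X$.
A \emph{cocircuit} of $M$ is a circuit of the dual matroid $M^*$, or equivalently the complement of a hyperplane of $M$.
A circuit and a cocircuit never have exactly one element in common; we refer to this as \emph{orthogonality}.
Cocircuits satisfy the \emph{strong elimination axiom}:
if $D$ and $D'$ are cocircuits, $x\in D\cap D'$ and $y\in D\setminus D'$,
then $(D\cup D')-x$ contains a cocircuit that contains $y$.
We use the next three facts without further reference.
\begin{itemize}
\item The cocircuits of $M/X$ are exactly the cocircuits of $M$ that are disjoint from $X$.
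\item If $D$ is a cocircuit of $M$ with $|D|\ge 2$ and $y\in D$, then $D-y$ is a cocircuit of $M\setminus y$.
\item If $N$ is a minor of $M$, then every cocircuit $B$ of $N$ \emph{extends} to $M$,
      i.e., there is a cocircuit $B'$ of $M$ with $B'\cap E(N)=B$. The same holds for circuits.
\end{itemize}

A matroid is \emph{connected} if any two of its elements lie in a common circuit.
We regard the \emph{components} of a matroid as subsets of its ground set.
The matroids $M$ and $M^*$ have the same components.
Each cocircuit of $M$ is contained in a single component, and so is the ground set of each connected minor of $M$.
A set $S$ is a union of components of $M$ if and only if
$\rank_M(S)+\rank_M(E(M)\setminus S)=\rank_M(E(M))$.
In a connected matroid with at least two elements,
every element lies in a cocircuit and every cocircuit has at least two elements.

We need two classical results on connected matroids.
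The first is due to Tutte, see~\cite[Theorem 4.3.1]{Oxl11}.

\begin{proposition}
\label{prop:tutte}
If $x$ is an element of a connected matroid $N$, then $N\setminus x$ or $N/x$ is connected.
\end{proposition}

The second is Brylawski's decomposition of a matroid as a series connection~\cite{Bry71},
see also~\cite[Section 7.1]{Oxl11}. We state only the properties that we use.

\begin{proposition}
\label{prop:series}
Let $R$ be a connected matroid, $y$ an element of $R$, and
$X_1,X_2$ a partition of $E(R)-y$ into two non-empty unions of components of $R\setminus y$.
Then the matroids $R_1=R/X_2$ and $R_2=R/X_1$ have the following properties.
\begin{itemize}
\item[(a)] For $i\in[2]$, the matroid $R_i$ is connected and $R_i\setminus y=R|X_i$.
\item[(b)] If $C_i$ is a circuit of $R_i$ containing $y$ for $i\in[2]$, then $C_1\cup C_2$ is a circuit of $R$.
\item[(c)] If $B_i$ is a cocircuit of $R_i$ containing $y$ for $i\in[2]$, then $(B_1\cup B_2)-y$ is a cocircuit of $R$.
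\end{itemize}
\end{proposition}

\subsection{Weights and covers}

A \emph{weight function} is a function $w$ with non-negative integer values, and
$w(X)$ is the sum of the weights of the elements of a set $X$.
A \emph{list} is a finite multiset; its members are always counted with multiplicity.
A list of sets \emph{$w$-covers} a set $X$ if every $e\in X$ is contained in at least $w(e)$ members of the list.

\section{Covers through a fixed element}
\label{sec:rooted}

Lemos and Oxley~\cite{LemO01} derived \eqref{eq:LO} from an analogous inequality
for circuits and cocircuits containing a fixed element.
A short proof of the latter inequality was given by Ding, see~\cite{LemO26} and~\cite[Theorem 4.3.13]{Oxl11}, and
the inequality has a known covering version, see e.g.~\cite[Theorem 4.5]{BicDGS26}.
The next lemma is this covering version, dualized and with weights.
We include a proof since we need the weights and also the fact that the argument is constructive.

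\begin{lemma}
\label{lm:rooted}
Let $N$ be a connected matroid with at least two elements, $y$ an element of $N$, and
$w$ a weight function on $E(N)-y$.
Then there exist a circuit $C$ containing $y$ and
a list of exactly $w(C-y)$ cocircuits, each containing $y$, that $w$-covers $E(N)-y$.
\end{lemma}

\begin{proof}
It is enough to find a list with at most $w(C-y)$ members,
as we can then add arbitrary cocircuits containing $y$.
We use induction on $|E(N)|+w(E(N)-y)$.
If $E(N)=\{x,y\}$, then $E(N)$ is both a circuit and a cocircuit, and we take $w(x)$ copies of it.
Assume that $N$ has at least three elements.

Suppose that an element $x\ne y$ has weight zero.
By Proposition~\ref{prop:tutte}, we can apply induction to $N\setminus x$ or to $N/x$.
Extending the obtained circuit and cocircuits to $N$ yields the statement.

Suppose that all weights are positive.
Choose a cocircuit $D$ containing $y$, and
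let $w'$ be obtained from $w$ by subtracting one on each element of the non-empty set $D-y$.
Induction applied to $w'$ gives a circuit $C$ and a list of $w'(C-y)$ cocircuits.
After adding $D$, the list $w$-covers $E(N)-y$.
Since $C$ meets $D-y$ by orthogonality, we have $w'(C-y)+1\le w(C-y)$.
\end{proof}

\section{Auxiliary results}
\label{sec:aux}

The first lemma of this section is a standard step in the proof of Lehman's theorem that
a connected matroid is determined by its circuits through one element, see~\cite[Section 4.3]{Oxl11}.
We again recall the argument because of the algorithmic part of Theorem~\ref{thm:weighted}.

\begin{lemma}
\label{lm:two}
Let $N$ be a connected matroid, $D$ a cocircuit of $N$, and $y$ an element not in $D$.
Then there exist cocircuits $B_1$ and $B_2$, both containing $y$, such that $D\subseteq B_1\cup B_2$.
\end{lemma}

\begin{proof}
Since $N$ is connected, some cocircuit contains $y$ and meets $D$.
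Choose such a cocircuit $B_1$ with $B_1\setminus D$ inclusion-wise minimal, and let $x\in B_1\cap D$.
By strong elimination, there is a cocircuit $B_2$ with $y\in B_2\subseteq(B_1\cup D)-x$.
The cocircuit $B_2$ meets $D$, since it would otherwise be a proper subset of $B_1$.
As $x\in B_1\setminus B_2$, we can eliminate $y$ from $B_1$ and $B_2$ to get a cocircuit $B_3\subseteq(B_1\cup B_2)-y$.

Suppose that there is an element $z\in B_3\setminus D$. Then $z\in B_1$.
Strong elimination applied to $B_1$ and $B_3$ gives a cocircuit $B_4$ with $y\in B_4\subseteq(B_1\cup D)-z$.
The cocircuit $B_4$ meets $D$ for the same reason as $B_2$ does, and
$B_4\setminus D$ is a proper subset of $B_1\setminus D$, contrary to the choice of $B_1$.
Hence $B_3\subseteq D$, and so $D=B_3\subseteq B_1\cup B_2$.
\end{proof}

The next lemma provides the saving described in Section~\ref{sec:intro}.

\begin{lemma}
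\label{lm:absorb}
Let $M$ be a matroid and $K$ a proper subset of $E(M)$ such that $M/K$ is connected.
Let $B$ be a cocircuit of $M|K$ that is not a cocircuit of $M$.
Then the matroid $M/(K\setminus B)$ is connected.
Moreover, for every cocircuit $D$ of $M$ disjoint from $K$,
there exist cocircuits $B_1$ and $B_2$ of $M$ such that
\[B_1\cap K=B_2\cap K=B\qquad\mbox{and}\qquad D\subseteq B_1\cup B_2.\]
\end{lemma}

\begin{proof}
Let $N=M/(K\setminus B)$.
Since $K\setminus B$ is a hyperplane of $M|K$, the matroid $N|B$ has rank one and no loops.
In particular, $B$ is contained in a component $S$ of $N$.
Suppose that $S\ne E(N)$.
The ground set $E(N)\setminus B$ of the connected minor $N/B=M/K$ is contained in a single component of $N$, and so $S=B$.
A component of rank one is a cocircuit.
Thus $B$ is a cocircuit of $N$ and so of $M$, which is a contradiction.
We conclude that $N$ is connected.

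The set $D$ is a cocircuit of $N$.
Apply Lemma~\ref{lm:two} to $N$, $D$ and any $y\in B$.
The obtained sets $B_1$ and $B_2$ are cocircuits of $M$ disjoint from $K\setminus B$.
Every element of $B-y$ is parallel to $y$ in $N$, and so both sets contain $B$ by orthogonality.
\end{proof}

The last lemma will be used to maintain the connectivity assumption of Lemma~\ref{lm:absorb}.

\begin{lemma}
\label{lm:uncontract}
Let $M$ be a connected matroid and $A$ a proper subset of $E(M)$ such that $M/A$ is connected.
If $A'$ is a (possibly empty) union of components of $M|A$, then $M/A'$ is connected.
\end{lemma}

\begin{proof}
Let $E=E(M)$ and suppose that $M/A'$ is not connected.
Since $M/A$ is a connected minor of $M/A'$, the set $E\setminus A$ is contained in one component of $M/A'$.
Hence, there is another component $S\subseteq A\setminus A'$. We have
\[\rank_M(E)-\rank_M(E\setminus S)=\rank_{M/A'}(S)=\rank_M(S),\]
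where the first equality holds as $S$ is a component of $M/A'$ and
the second as $A'$ is a union of components of $M|A$.
So $S$ is a non-empty proper subset of $E$ that is a union of components of $M$, which is impossible.
\end{proof}

\section{Main result}
\label{sec:main}

In this section we prove Theorem~\ref{thm:weighted} in its dual form.
Throughout Subsections~\ref{subsec:red} and~\ref{subsec:shrink} and in Theorem~\ref{thm:step},
we fix a connected matroid $M$ with ground set $E$, $|E|\ge 2$,
a weight function $w_0$ on $E$, and an integer $m$ such that $w_0(e)\le m/2$ for every $e\in E$.
We say that a list of cocircuits of $M$ \emph{saturates} a set $X\subseteq E$ if it $2w_0$-covers $X$.
Our task is to find a circuit $C$ with $w_0(C)>m$ or a list of at most $m$ cocircuits that saturates $E$.

Informally, we maintain a weighted connected minor of $M$
that consists of a cocircuit $D$ and a hyperplane $A$, where $A$ is an intact piece of $M$.
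The weights on $D$ have two roles.
They guarantee that heavy circuits of the minor correspond to heavy circuits of $M$, and
they say how many cocircuits must pass through each element of $D$ so that everything outside $A$ can be saturated.
We repeatedly inspect a lightest element $y$ of $D$.
If it can be deleted without losing connectivity, we delete it.
Otherwise, the minor is a series connection at $y$, and
we try to replace one of its two sides with additional weight on $y$.
If the weight of $y$ would exceed $m/2$ for both sides,
then the two sides are balanced enough for the cover to be constructed directly.

\subsection{Reductions}
\label{subsec:red}

Let $A$ and $B$ be subsets of $E$.
An \emph{$A$-lift} of $B$ is a cocircuit $B'$ of $M$ such that $B'\cap A=B\cap A$;
nothing is required of $B'$ outside $A$.
An \emph{$A$-doubling} of a list of subsets of $E$ is a list obtained by
replacing each member with two of its $A$-lifts, which may be equal.
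Equal members may be replaced in different ways.
If $A'\subseteq A$, then every $A$-doubling is also an $A'$-doubling.
The following observation will be used several times.
\begin{itemize}
\item[($*$)] If a list $w_0$-covers a set $X\subseteq A$, then each of its $A$-doublings saturates $X$.
\end{itemize}

Consider a triple $(R,w,D)$
where $R$ is a connected minor of $M$ with at least two elements,
$w$ is a weight function on $E(R)$, and $D$ is a cocircuit of $R$.
Let $A=E(R)\setminus D$.
A list of cocircuits of $R$ is \emph{admissible} for the triple
if it $w$-covers $D$ and contains at least $\min_{e\in D}w(e)$ copies of $D$.
The triple is a \emph{reduction} if the following conditions hold.
\begin{itemize}
\item[(R1)] $R|A=M|A$, the functions $w$ and $w_0$ agree on $A$, and $M/A$ is connected.
\item[(R2)] $w(e)\le m/2$ for every $e\in E(R)$.
\item[(R3)] For every circuit $C$ of $R$, there is a circuit $C'$ of $M$ with $w_0(C')\ge w(C)$.
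\item[(R4)] Every admissible list has an $A$-doubling that saturates $E\setminus A$.
\end{itemize}
The \emph{size} of the reduction is $|E(R)|$.

The triple $(M,w_0,D)$ is a reduction for every cocircuit $D$ of $M$.
Indeed, $M/A$ has rank one and no loops, and so it is connected.
The conditions (R2) and (R3) are immediate, and
(R4) is witnessed by taking every member of an admissible list twice.

\subsection{Shrinking a reduction}
\label{subsec:shrink}

For the whole of this subsection, let $(R,w,D)$ be a reduction such that $A=E(R)\setminus D$ is non-empty,
let $y$ be an element of $D$ of minimum weight, and set $j=w(y)$.
Note that $D-y$ is a cocircuit of $R\setminus y$.
We begin with the case when $y$ can be deleted.

\begin{lemma}
\label{lm:delete}
If $R\setminus y$ is connected, then $(R\setminus y,w,D-y)$, with $w$ restricted to $E(R)-y$, is a reduction.
\end{lemma}

\begin{proof}
The matroid $R\setminus y$ has at least two elements since both $A$ and $D-y$ are non-empty.
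The set $A$ has not changed, and (R1)--(R3) are inherited.
Consider a list that is admissible for the new triple.
By the choice of $y$, it contains at least $j$ copies of $D-y$.
Replace these with copies of $D$, and extend every other member to a cocircuit of $R$.
The element $y$ is then contained in at least $j=w(y)$ members, and so the resulting list is admissible for $(R,w,D)$.
The intersections of the members with $A$ have not changed.
Hence, the $A$-doubling given by (R4) is also an $A$-doubling of the original list.
\end{proof}

In the rest of the subsection, we assume that $R\setminus y$ is not connected.

\textbf{The two sides.}
The cocircuit $D-y$ is contained in one component of $R\setminus y$.
Let $K$ be another component, and let $X=E(R)\setminus(K+y)$.
Then $K\subseteq A$, both $K$ and $A\setminus K$ are unions of components of $R|A=M|A$, and
$X$ is the disjoint union of $D-y$ and $A\setminus K$.
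Lemma~\ref{lm:uncontract} implies that
\begin{equation}
\mbox{$M/K$ and $M/(A\setminus K)$ are connected.}\label{eq:conn}
\end{equation}
Proposition~\ref{prop:series} applies to the matroids
$R_1=R/X$, with ground set $K+y$, and $R_2=R/K$, with ground set $X+y$.
Both are connected, have at least two elements, and have fewer elements than $R$.
The set $D$ is a cocircuit of $R_2$, and $R_1\setminus y=M|K$.

If $B$ is a cocircuit of $R_1$ containing $y$, then
\begin{equation}
\mbox{$B-y$ is a cocircuit of $M|K$ but not a cocircuit of $M$.}\label{eq:cross}
\end{equation}
The first part holds since $R_1\setminus y=M|K$.
The second holds since $B$ extends to a cocircuit of $M$, which contains $B-y$ as a proper subset.

\textbf{Covers of the two sides.}
Lemma~\ref{lm:rooted} applied to $R_1$, $y$ and $w$ gives
a circuit $C_1$ of $R_1$ and cocircuits $P_1,\ldots,P_h$ of $R_1$, all containing $y$, such that
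$h=w(C_1-y)$ and the list $P_1,\ldots,P_h$ $w$-covers $K$.

Let $w'$ be the weight function on $X$ obtained from $w$ by subtracting $j$ on each element of $D-y$;
its values are non-negative by the choice of $y$.
Lemma~\ref{lm:rooted} applied to $R_2$, $y$ and $w'$ gives
a circuit $C_2$ of $R_2$ and cocircuits $Q_1,\ldots,Q_t$ of $R_2$, all containing $y$, such that
$t=w'(C_2-y)$ and the list $Q_1,\ldots,Q_t$ $w'$-covers $X$.
The circuit $C_2$ contains $y$ and, by orthogonality, an element of $D-y$. It follows that
\begin{equation}
w(C_2)\ge 2j+t.\label{eq:C2}
\end{equation}

The next lemma replaces the side $K$ with additional weight on $y$.

\begin{lemma}
\label{lm:dropK}
Suppose that $j+h\le m/2$.
Let $w_2$ agree with $w$ on $X$, and let $w_2(y)=j+h$.
Then $(R_2,w_2,D)$ is a reduction.
\end{lemma}

\begin{proof}
The complement of $D$ in $R_2$ is the set $A\setminus K\subseteq X$.
The condition (R1) follows from Proposition~\ref{prop:series}(a) and \eqref{eq:conn}, and
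(R2) holds by the assumption.
A circuit of $R_2$ that avoids $y$ is a circuit of $R$ of the same weight.
If a circuit $C$ of $R_2$ contains $y$,
then $C\cup C_1$ is a circuit of $R$ and $w(C\cup C_1)=w(C)+h=w_2(C)$.
Hence, (R3) follows from the same condition for $(R,w,D)$.

Consider a list that is admissible for $(R_2,w_2,D)$; its members are also cocircuits of $R$.
It contains at least $j$ copies of $D$, and at least $j+h$ of its members contain $y$.
So we can set aside $j$ copies of $D$ and choose $h$ further members $B_1,\ldots,B_h$ that contain $y$.
Replace $B_i$ with $(B_i\cup P_i)-y$ for every $i\in[h]$;
this set is a cocircuit of $R$ by Proposition~\ref{prop:series}(c).
The intersections of the members with $X$ have not changed, and $j$ copies of $D$ remain.
Hence, the new list is admissible for $(R,w,D)$, and
it has an $A$-doubling that saturates $E\setminus A$.
Since the new list $w_0$-covers $K$, this doubling also saturates $K$ by ($*$).
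It is an $(A\setminus K)$-doubling of the original list, and so (R4) holds.
\end{proof}

To remove the other side, we must deal with the $j$ copies of $D$, which are no longer available in $R_1$.
This is the step where the factor of two is saved:
each of the $2j$ lifts of these copies can be absorbed by the two lifts of a single cocircuit of $R_1$.

\begin{lemma}
\label{lm:merge}
Let $s$ be an integer with $0\le s\le 2j$, and
consider a list of cocircuits of $R_1$ such that at least $t+s$ of its members contain $y$.
Then there exist a $K$-doubling of the list and $2j-s$ additional cocircuits of $M$
that together saturate $E\setminus K$.
\end{lemma}

\begin{proof}
Let $B_1,\ldots,B_q$ be the members of the list, indexed so that $B_1,\ldots,B_{t+s}$ contain $y$.
Form an auxiliary list consisting of $j$ copies of $D$ and the sets $(B_i\cup Q_i)-y$ for $i\in[t]$.
Its members are cocircuits of $R$ by Proposition~\ref{prop:series}(c).
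By the definition of $w'$, the auxiliary list $w$-covers $X+y=D\cup(A\setminus K)$.
In particular, it is admissible for $(R,w,D)$.
By (R4) and ($*$), it has an $A$-doubling that saturates $(E\setminus A)\cup(A\setminus K)=E\setminus K$.
This doubling consists of
\begin{itemize}
\item $2j$ cocircuits $D_1,\ldots,D_{2j}$ of $M$ that are $A$-lifts of $D$ and so are disjoint from $K$, and
\item two $A$-lifts $B'_i$ and $B''_i$ of $(B_i\cup Q_i)-y$ for every $i\in[t]$.
\end{itemize}
Since $Q_i$ is disjoint from $K$, the cocircuits $B'_i$ and $B''_i$ are $K$-lifts of $B_i$.

Let $i\in[s]$.
By \eqref{eq:conn} and \eqref{eq:cross},
we can apply Lemma~\ref{lm:absorb} to the set $K$, the cocircuit $B_{t+i}-y$ of $M|K$ and the cocircuit $D_i$ of $M$.
We obtain two $K$-lifts $B'_{t+i}$ and $B''_{t+i}$ of $B_{t+i}$ whose union contains $D_i$.
Finally, for every $i\in[q]\setminus[t+s]$, let both $B'_i$ and $B''_i$ be an extension of $B_i$ to a cocircuit of $M$.

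The cocircuits $B'_i$ and $B''_i$, $i\in[q]$, form a $K$-doubling of the given list.
Add $D_{s+1},\ldots,D_{2j}$ to them.
Every element is now contained in at least as many members as in the $A$-doubling of the auxiliary list,
because each omitted cocircuit $D_i$ has been replaced with its own pair of cocircuits whose union contains it.
Hence, $E\setminus K$ is saturated.
\end{proof}

We can now replace the side $X$ with additional weight on $y$.

\begin{lemma}
\label{lm:dropX}
Suppose that $2j+t\le m/2$.
Let $w_1$ agree with $w$ on $K$, let $w_1(y)=2j+t$, and
let $D'$ be any cocircuit of $R_1$ containing $y$.
Then $(R_1,w_1,D')$ is a reduction.
\end{lemma}

\begin{proof}
The complement of $D'$ in $R_1$ is the set $A'=K\setminus D'$.
The matroid $M/A'$ is connected by Lemma~\ref{lm:absorb} applied with $B=D'-y$,
whose assumptions hold by \eqref{eq:conn} and \eqref{eq:cross}.
Since $R_1|K=M|K$ and $w_1$ agrees with $w_0$ on $K$, the condition (R1) follows.
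The condition (R2) holds by the assumption.
A circuit of $R_1$ that avoids $y$ is a circuit of $M$ of the same weight.
If a circuit $C$ of $R_1$ contains $y$, then $C\cup C_2$ is a circuit of $R$, and \eqref{eq:C2} gives
\[w(C\cup C_2)=w(C-y)+w(C_2)\ge w_1(C).\]
Hence, (R3) follows from the same condition for $(R,w,D)$.

Consider a list that is admissible for $(R_1,w_1,D')$.
At least $t+2j$ of its members contain $y$.
Lemma~\ref{lm:merge} with $s=2j$ gives a $K$-doubling that saturates $E\setminus K$ with no additional cocircuits.
By ($*$), this doubling also saturates $D'-y=K\setminus A'$.
So it is an $A'$-doubling that saturates $E\setminus A'$, and (R4) holds.
\end{proof}

\subsection{Construction of the cover}
\label{subsec:cover}

We next show that our task can be completed whenever none of Lemmas~\ref{lm:delete}, \ref{lm:dropK} and~\ref{lm:dropX} applies.

\begin{theorem}
\label{thm:step}
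Let $(R,w,D)$ be a reduction.
Then there exists a reduction of smaller size,
a circuit $C$ of $M$ with $w_0(C)>m$, or
a list of at most $m$ cocircuits of $M$ that saturates $E$.
\end{theorem}

\begin{proof}
Suppose that $A=E(R)\setminus D$ is empty.
The list consisting of $\max_{e\in D}w(e)$ copies of $D$ is admissible, and it has at most $m/2$ members by (R2).
The doubling given by (R4) has at most $m$ members and saturates $E$.

Suppose that $A$ is non-empty, and adopt the notation of Subsection~\ref{subsec:shrink}.
By Lemma~\ref{lm:delete}, we may assume that $R\setminus y$ is not connected.
The set $C_1\cup C_2$ is a circuit of $R$ by Proposition~\ref{prop:series}(b), and
its weight is at least $h+2j+t$ by \eqref{eq:C2}.
If this number exceeds $m$, then (R3) gives a circuit of $M$ of weight larger than $m$.
In view of this and of Lemmas~\ref{lm:dropK} and~\ref{lm:dropX}, we may assume that
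\begin{equation}
h+2j+t\le m,\qquad j+h>m/2\qquad\mbox{and}\qquad 2j+t>m/2.\label{eq:final}
\end{equation}
Set
\[q=m-2j-t\qquad\mbox{and}\qquad s=q-t=m-2(j+t).\]
The first inequality in \eqref{eq:final} says that $q\ge h$.
The first two inequalities imply that $j+t<m/2$, i.e., $s>0$.
The third says that $m<4j+2t$, i.e., $s<2j$.

Add $q-h$ arbitrary cocircuits of $R_1$ containing $y$ to the list $P_1,\ldots,P_h$.
We obtain a list of $q=t+s$ cocircuits of $R_1$, each containing $y$, that $w_0$-covers $K$.
Lemma~\ref{lm:merge} gives a $K$-doubling of this list and $2j-s$ additional cocircuits
that together saturate $E\setminus K$.
They also saturate $K$ by ($*$).
Their number is
\[2q+2j-s=q+t+2j=m,\]
which completes the proof.
\end{proof}

It remains to derive the two theorems stated in Section~\ref{sec:intro}.

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Apply the results of this section to the dual of the given matroid, which is connected,
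with $w_0$ being the given weight function; we denote this dual by $M$ in the rest of the proof.
Start with a reduction $(M,w_0,D)$ and apply Theorem~\ref{thm:step} repeatedly.
The size of the reduction decreases in each step.
So, after at most $|E|$ steps,
we obtain a circuit of $M$ of weight larger than $m$ or a list of at most $m$ cocircuits of $M$ that saturates $E$.
In the given matroid, these are the two objects in the statement of the theorem.

We now bound the running time.
An independence oracle allows us to evaluate the rank function of any minor of $M$ or of $M^*$ in polynomial time.
Hence, we can also compute components,
find a circuit or a cocircuit that contains a given element and is contained in a given set (if there is one), and
extend circuits and cocircuits of minors, all in polynomial time.

The induction in Lemma~\ref{lm:rooted} makes a single recursive call at each level, and
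it has at most $(m+1)|E|$ levels in our applications by (R2).
In Lemma~\ref{lm:two}, an initial cocircuit $B_1$ containing $y$ and an element $x\in D$
is obtained from Lemma~\ref{lm:rooted} with weight one on $x$ and zero elsewhere.
Whenever $B_3\ne D$, we replace $B_1$ with $B_4$ and repeat;
the set $B_1\setminus D$ shrinks each time.
So Lemmas~\ref{lm:rooted}, \ref{lm:two} and~\ref{lm:absorb} give polynomial-time procedures, and
the sequence of reductions can be computed in polynomial time.

In the last step, we need the circuit from (R3) or the doubling from (R4) for the last reduction,
the latter for a list with at most $m$ members.
The proofs of Lemmas~\ref{lm:delete}--\ref{lm:dropX} construct these objects
with at most one use of the same condition for the preceding reduction and polynomial additional work.
The list passed to the preceding reduction either has the same number of members as the current list or
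has $j+t\le m$ members.
The total running time is therefore polynomial in $|E|$ and $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:weighted} with all weights equal to one and $m=c^*(M)$, which is at least two.
No cocircuit has weight larger than $m$, and so the desired list of circuits exists.
\end{proof}

\section{Conclusion}
\label{sec:concl}

Computing $c^*(M)$ is NP-hard already for cographic matroids, where it is the length of a longest cycle of a graph.
However, this value is not needed to construct the cover in Theorem~\ref{thm:main}.

\begin{corollary}
\label{cor:alg}
There is a polynomial-time algorithm that,
given an independence oracle for a connected matroid $M$ with at least two elements,
finds a cocircuit $D$ and a list of at most $|D|$ circuits that covers every element at least twice.
In particular, a largest member $C$ of the list satisfies $|C|\,|D|\ge 2|E(M)|$.
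\end{corollary}

\begin{proof}
Run the algorithm from Theorem~\ref{thm:weighted} with unit weights for $m=2,3,\ldots$ until it returns a list of circuits,
which happens for some $m\le|E(M)|$.
If $m>2$, then the preceding run returned a cocircuit with at least $m$ elements.
If $m=2$, then every cocircuit has at least $m$ elements.
\end{proof}

Finally, we discuss covers with multiplicities other than two.
Let $M$ be the dual of the projective geometry $PG(r-1,q)$ with $r\ge 2$.
Then $c^*(M)=r+1$, and the circuits of $M$ are the complements of the hyperplanes of the geometry.
Any $r-1$ hyperplanes have a common point.
Hence, $c^*(M)$ circuits are needed to cover $M$ twice, and $c^*(M)-1$ circuits are needed to cover it once.
So Theorem~\ref{thm:main} is tight for these matroids, and
the cover that it provides cannot in general be split into two covers.

For every even $k$, Theorem~\ref{thm:main} gives $kc^*(M)/2$ circuits that cover every element $k$ times.
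This is optimal for the uniform matroids $U_{1,n}$ with $n\ge 2$.
The example above shows that the bound $\lceil kc^*(M)/2\rceil$ fails for $k=1$.
We do not know whether it holds for $k=3$;
by Theorem~\ref{thm:main}, it would then hold for every $k\ge 2$.

\end{document}
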